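\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathfrak{S}_{n}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tR}{\widetilde{R}}

\title{The Rational qKZ Equation and Shifted Singular Polynomials:\\ an Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kakei, Nishizawa, Saito and Takeyama proved that singular polynomials and shifted singular
polynomials form isomorphic modules over the symmetric group, and obtained from this special
solutions of the rational quantum Knizhnik--Zamolodchikov equation.
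We give a short proof of these results that quotes only the commutativity of the Dunkl operators
$\D_i$. An explicit linear map conjugates their difference operators $Y_i$ to $(1+\D_i)^{-1}$.
The required singular polynomials, originally due to Dunkl, are obtained as spectral projections
of Specht polynomials.
\end{abstract}

\section{Introduction}

The rational quantum Knizhnik--Zamolodchikov (qKZ) equation is a degeneration of the
difference system of Frenkel and Reshetikhin~\cite{FR}. For $gl_N$, its unknown is a function of
$z_1,\dots,z_n$ with values in $(\C^N)^{\otimes n}$, and it expresses each shift
$z_i\mapsto z_i-\kappa$ as a product of $R$-matrices.

Adapting the method of~\cite{KT}, Kakei, Nishizawa, Saito and Takeyama~\cite{KNST} built solutions
from polynomials fixed by certain commuting difference operators $Y_1,\dots,Y_n$. They call such
polynomials \emph{shifted singular}. Their central theorem states that an explicit map $\Phi$
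identifies the $\Sn$-module of singular polynomials, that is, the joint kernel of the Dunkl
operators $\D_i$, with the module of shifted singular polynomials.
They deduce that certain shifted non-symmetric Jack polynomials give solutions of the qKZ equation at
$\kappa=-(k+1)/(r-1)$. They also show that these include the level one solutions of~\cite{DZ,T}.

The proof of the isomorphism in~\cite{KNST} uses two polynomial representations of the degenerate
double affine Hecke algebra and a homomorphism by which one of them is twisted.
The construction of solutions further uses Knop's theory of shifted Jack polynomials~\cite{Knop}
and Dunkl's theorem that certain non-symmetric Jack polynomials are regular and singular at these
values of $\kappa$ \cite[Theorem~5.7]{D1}. The latter is the deepest ingredient. Its proof
develops differentiation formulas for Jack polynomials and then controls the poles of the
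polynomials that occur in them (see~\cite{CD} for the Macdonald case).
The level one statement uses, in addition, a formula for non-symmetric Macdonald polynomials and
the description of the modules of singular polynomials in~\cite{D1,D2}.

In this paper we prove the same results without any of these ingredients. There are two ideas.
The first is to work with the inverse of $\Phi$. If $u_1,\dots,u_n$ are the Dunkl--Cherednik
operators, this inverse is
\begin{gather*}
\Theta(g)=g(u_1+x_1,\dots,u_n+x_n)\,1,\qquad\text{and it satisfies}\qquad
\Theta\,Y_i\,\Theta^{-1}=(1+\D_i)^{-1}.
\end{gather*}
The isomorphism theorem (Theorem~\ref{thm:iso}) is immediate from this identity, and Knop's
inversion formula follows in a few lines.
The second idea is to construct the singular polynomial directly at the singular value of
$\kappa$, by projecting a Specht polynomial to a generalized eigenspace of the Sekiguchi operator.
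Antisymmetry and a counting lemma show that the $\D_i$ annihilate the projection, and the absence
of poles comes out as a consequence (Theorem~\ref{thm:Dunkl}).
We do not reprove Dunkl's classification of all singular polynomials~\cite{D2}, which is not
needed here.

Several of our tools have a history. The operators $u_i+x_i$ belong to a family of embeddings of
the degenerate affine Hecke algebra due to Etingof and Ginzburg \cite[Proposition~4.3]{EG}; see also
\cite[Section~3]{Suzuki}. The relations in Lemma~\ref{lem:relations} are standard
(cf.~\cite{KS,BF1}). Intertwiners of the form ``substitute commuting operators and apply to $1$''
appear in \cite{Knop,BF2}, and the $\Sn$-equivariance of $\Phi$ is known from \cite{Knop}; see also
\cite[Section~3.1]{NSS}. Our use of the exponential function is suggested by the binomial formulas
of \cite{OO,BF1,Sahi}. Feigin, Jimbo, Miwa and Mukhin \cite[Section~2.3]{FJMM} separated Sekiguchi
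eigenvalues by congruences modulo $k+1$ in order to exclude poles of symmetric Jack polynomials.
The role of the Jucys--Murphy elements is taken from~\cite{D1}, and the identities for Specht
polynomials are classical~\cite{James}. Our contribution is the proof through the conjugation
formula above, and the projection argument with its counting lemma.

Section~\ref{sec:Jack} introduces $\Theta$ and derives the inversion formula.
Section~\ref{sec:qKZ} recalls, with a proof, how eigenfunctions of the $Y_i$ yield solutions of the
qKZ equation. Section~\ref{sec:special} contains the isomorphism theorem, the special solutions,
and the factorized formula at level one.

\section{Shifted non-symmetric Jack polynomials}\label{sec:Jack}

Fix $n\ge2$. The ground field $\F$ is either $\C(\kappa)$ with $\kappa$ an indeterminate, or $\C$
with $\kappa$ a number. Put $\F[x]=\F[x_1,\dots,x_n]$ and $\F[z]=\F[z_1,\dots,z_n]$.
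The group $\Sn$ acts on both rings, and on the set $\Lambda=\mathbb{Z}_{\ge0}^n$ of compositions, so
that $wx_i=x_{w(i)}$ and $wx^\mu=x^{w\mu}$. We write $\sigma_{ij}$ for transpositions,
$\sigma_i=\sigma_{i,i+1}$, and $\partial_i=(z_i-z_{i+1})^{-1}(1-\sigma_i)$.

For $\mu\in\Lambda$, let $|\mu|$ be the sum of its entries and $\mu^+$ its decreasing rearrangement.
We order monomials $x^\mu$ totally by comparing first $|\mu|$, then $\mu^+$ lexicographically, and
then $\mu$ lexicographically. The words ``leading'' and ``triangular'' refer to this order.
Let $L_\mu$ be the span of the $x^\nu$ with $|\nu|=|\mu|$ and $\nu^+$ lexicographically smaller
than $\mu^+$.

\subsection{Non-symmetric Jack polynomials}

The Dunkl operators and the Dunkl--Cherednik operators on $\F[x]$ are
\begin{gather*}
\D_i=\kappa\frac{\partial}{\partial x_i}+\sum_{j\ne i}\frac{1}{x_i-x_j}(1-\sigma_{ij}),\qquad
u_i=x_i\D_i+\sum_{j>i}\sigma_{ij}.
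\end{gather*}
We quote from \cite{D0} that $[\D_i,\D_j]=0$ for all $i,j$. The definition gives directly
\begin{gather}\label{eq:rational}
w\D_iw^{-1}=\D_{w(i)},\qquad [\D_i,x_j]=-\sigma_{ij}\quad(j\neq i),\qquad
[\D_i,x_i]=\kappa+\sum_{j\ne i}\sigma_{ij}.
\end{gather}
Define an automorphism $\omega$ of $\F[z]$ by $(\omega g)(z)=g(z_n-\kappa,z_1,\dots,z_{n-1})$.

\begin{lemma}\label{lem:relations}
Let $t\in\F$, $U_i=u_i+tx_i$ and $B=\sigma_1\cdots\sigma_{n-1}(\D_n+t)$. The $U_i$ commute, and for
$g\in\F[z]$ we have
\begin{gather}\label{eq:relations}
\sigma_i\,g(U)=(\sigma_ig)(U)\,\sigma_i+(\partial_ig)(U),\qquad B\,(\omega g)(U)=g(U)\,B.
\end{gather}
\end{lemma}

\begin{proof}
The operators $y_i=\D_i+t$ commute and satisfy \eqref{eq:rational}, and
$U_i=x_iy_i+\sum_{j>i}\sigma_{ij}$. Hence $\sigma_iU_i=U_{i+1}\sigma_i+1$, and $\sigma_i$ commutes
with $U_j$ for $j\ne i,i+1$. Moreover, for $i<n$,
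\begin{gather*}
y_nU_i=(U_i-\sigma_{in})y_n,\qquad U_ix_n=x_n(U_i-\sigma_{in}),\qquad
y_nU_n=\Big(U_n+\kappa+\sum_{j<n}\sigma_{jn}\Big)y_n .
\end{gather*}
By the first two of these, $U_i$ commutes with $U_n=x_ny_n$. It then commutes with
$U_j=\sigma_jU_{j+1}\sigma_j+\sigma_j$ for $j=n-1,\dots,i+1$ in turn.
Multiplying the first and third on the left by the cycle $\sigma_1\cdots\sigma_{n-1}$, which sends
$j$ to $j+1$ modulo $n$, gives $BU_i=U_{i+1}B$ for $i<n$ and $BU_n=(U_1+\kappa)B$.
Thus \eqref{eq:relations} holds for $g=z_1,\dots,z_n$. Both identities pass to sums and products,
since $\partial_i(gh)=(\partial_ig)h+(\sigma_ig)\partial_ih$.
\end{proof}

Expanding the divided differences in $\D_i$ gives
\begin{gather}\label{eq:top}
x_i\D_i\,x^\mu\equiv\big(\kappa\mu_i+\#\{j:\mu_j<\mu_i\}\big)x^\mu
-\sum_{j:\,\mu_j>\mu_i}\sigma_{ij}x^\mu \pmod{L_\mu}.
\end{gather}
Add $\sum_{j>i}\sigma_{ij}x^\mu$. Each surviving term $\sigma_{ij}x^\mu\neq x^\mu$ has a larger
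exponent moved to the right, so it is smaller than $x^\mu$. Hence $u_i$ is triangular, with
diagonal entries
\begin{gather}\label{eq:c}
c_i(\mu)=\kappa\mu_i+\#\{j:\mu_j<\mu_i\}+\#\{j>i:\mu_j=\mu_i\}.
\end{gather}
Over $\C(\kappa)$ the vectors $c(\mu)=(c_1(\mu),\dots,c_n(\mu))$ are distinct. So the $u_i$ have a
unique joint eigenfunction $\xi_\mu$ with leading term $x^\mu$. This is the
\emph{non-symmetric Jack polynomial}. It is homogeneous, and $u_i\xi_\mu=c_i(\mu)\xi_\mu$.

\subsection{The difference operators}

The operators of \cite{KNST} on $\F[z]$ are
\begin{gather*}
T_i=\sigma_i+\partial_i\quad(1\le i<n),\qquad
Y_i=T_i\cdots T_{n-1}\,\omega\,T_1\cdots T_{i-1}\quad(1\le i\le n).
\end{gather*}
We compare them with the Dunkl operators by means of the linear map
\begin{gather*}
\Theta:\ \F[z]\to\F[x],\qquad \Theta(g)=g(u_1+x_1,\dots,u_n+x_n)\,1 .
\end{gather*}
Since the $u_i$ preserve degree, $\Theta(z^\mu)=x^\mu+(\text{terms of lower degree})$. Thus $\Theta$
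is bijective. The matrices of $\Theta$ and $\Theta^{-1}$ in the monomial bases have entries in
$\mathbb{Z}[\kappa]$, so both maps commute with specialization of $\kappa$.
Note also that $1+\D_i$ is invertible on $\F[x]$, because $\D_i$ lowers degree.

\begin{theorem}\label{thm:conj}
We have $\Theta T_i\Theta^{-1}=\sigma_i$ and $\Theta Y_i\Theta^{-1}=(1+\D_i)^{-1}$.
\end{theorem}

\begin{proof}
Take $t=1$ in \eqref{eq:relations} and apply both identities to the constant $1$, which is fixed by
$\sigma_i$ and by $B$. We get $\sigma_i\Theta=\Theta T_i$ and $B\Theta\omega=\Theta$. Since
$(1+\D_i)\sigma_i\cdots\sigma_{n-1}=\sigma_{i-1}\cdots\sigma_1B$, it follows that
\begin{gather*}
(1+\D_i)\Theta Y_i=\sigma_{i-1}\cdots\sigma_1\,B\Theta\omega\,T_1\cdots T_{i-1}
=\sigma_{i-1}\cdots\sigma_1\,\sigma_1\cdots\sigma_{i-1}\,\Theta=\Theta.\qedhere
\end{gather*}
\end{proof}

In particular $T_w:=\Theta^{-1}w\Theta$ is an action of $\Sn$ generated by the $T_i$, the $Y_i$
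commute, and $T_wY_i=Y_{w(i)}T_w$.

\subsection{The inversion formula}

The map $\Phi$ of \cite[Section~2.3]{KNST} is defined by
\begin{gather*}
\Phi(f)=f(Z_1,\dots,Z_n)\,1,\qquad Z_i=\Big(z_i-\sum_{j>i}T_{\sigma_{ij}}\Big)Y_i .
\end{gather*}
Conjugation by $\Theta$ turns $z_i$ into $u_i+x_i$. It therefore turns $Z_i$ into
$x_i(1+\D_i)(1+\D_i)^{-1}=x_i$. So the $Z_i$ commute, and
\begin{gather}\label{eq:Phi}
\Phi=\Theta^{-1}.
\end{gather}
The next proposition, due to Knop \cite{Knop}, defines the
\emph{shifted non-symmetric Jack polynomials} $E_\lambda$ and identifies them.

\begin{proposition}\label{prop:inversion}
Let $\F=\C(\kappa)$ and $\lambda\in\Lambda$. There is a unique $E_\lambda\in\F[z]$ of degree at most
$|\lambda|$ in which $z^\lambda$ has coefficient $1$, and which vanishes at $c(\mu)$ whenever
$|\mu|\le|\lambda|$ and $\mu\ne\lambda$. It is given by $E_\lambda=\Phi(\xi_\lambda)$.
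\end{proposition}

\begin{proof}
Expand the formal power series $e=\exp((x_1+\dots+x_n)/\kappa)$ as $\sum_\mu b_\mu\xi_\mu$.
Since $\D_i(fe)=((\D_i+1)f)e$, every $g\in\F[z]$ satisfies
\begin{gather}\label{eq:exp}
\Theta(g)\,e=g(u_1,\dots,u_n)\,e=\sum_\mu b_\mu\,g(c(\mu))\,\xi_\mu .
\end{gather}
For $g=\Phi(\xi_\lambda)$ the left side is $\xi_\lambda$ plus terms of higher degree. Hence, for
$|\mu|\le|\lambda|$, the product $b_\mu g(c(\mu))$ is $1$ if $\mu=\lambda$ and $0$ otherwise.
As $\lambda$ is arbitrary, no $b_\mu$ is zero, and so $g$ has the stated properties.
Conversely, if $g$ has them, then \eqref{eq:exp} shows that $\Theta(g)$ is a multiple of
$\xi_\lambda$ up to terms of degree greater than $|\lambda|$. There are no such terms, and the
coefficient of $x^\lambda$ is $1$. So $\Theta(g)=\xi_\lambda$.
\end{proof}

\section{The rational qKZ equation}\label{sec:qKZ}

\subsection{The equation}

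Let $\kappa,p_1,\dots,p_N\in\C^\times$, and let $V$ have basis $v_1,\dots,v_N$. Put
$H=\operatorname{diag}(p_1,\dots,p_N)$ and $R(z)=(z+P)/(z+1)$, where $P$ is the flip of
$V\otimes V$. Subscripts indicate tensor factors, and $P_i=P_{i,i+1}$.
The \emph{rational qKZ equation} of level $-N-\kappa$, for a $V^{\otimes n}$-valued function $G$, is
\begin{align}
G(\dots,z_i-\kappa,\dots)={}&R_{i,i-1}(z_i-z_{i-1}-\kappa)\cdots R_{i,1}(z_i-z_1-\kappa)\notag\\
&\times H_i\,R_{i,n}(z_i-z_n)\cdots R_{i,i+1}(z_i-z_{i+1})\,G(z)\qquad(1\le i\le n).\label{eq:qKZ}
\end{align}

\subsection{The associated eigenvalue problem}

Let $\delta=(1^{d_1},\dots,N^{d_N})$ with $d_j>0$ and $\sum_j d_j=n$. Suppose that a meromorphic
function $F_\delta$ satisfies
\begin{gather}\label{eq:eigen}
Y_iF_\delta=p_{\delta_i}F_\delta\quad(1\le i\le n),\qquad
T_iF_\delta=-F_\delta\quad\text{if }\delta_i=\delta_{i+1}.
\end{gather}
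The relations among the $T_w$ and $Y_i$ remain valid on meromorphic functions. Indeed, these
operators are combinations of affine substitutions with rational coefficients, and such a
combination is determined by its action on polynomials (linear independence of automorphisms).
By the second condition in \eqref{eq:eigen} we may define
\begin{gather*}
F_{w\delta}=\sgn(w)\,T_wF_\delta\quad(w\in\Sn),\qquad
F=\sum_{\epsilon\in\Sn\delta}F_\epsilon\,v_{\epsilon_1}\otimes\dots\otimes v_{\epsilon_n}.
\end{gather*}
Put $\varphi(z)=(z-1)/(z+1)$, and let $K$ be any scalar function such that
\begin{gather*}
\frac{K(\dots,z_i-\kappa,\dots)}{K(z)}=\prod_{j<i}\varphi(z_i-z_j-\kappa)\prod_{j>i}\varphi(z_i-z_j)
\qquad(1\le i\le n).
\end{gather*}
One such function is $\prod_{i<j}\Gamma\big(-\frac{z_i-z_j-1}{\kappa}\big)\big/
\Gamma\big(-\frac{z_i-z_j+1}{\kappa}\big)$. The following reduction is from \cite{KT,KNST}. We
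include the usual argument for completeness.

\begin{theorem}\label{thm:qKZ}
The function $G=KF$ satisfies \eqref{eq:qKZ}.
\end{theorem}

\begin{proof}
By construction $T_iF=-P_iF$, and $Y_nT_w=T_wY_{w^{-1}(n)}$ gives $Y_nF=H_nF$.
With $\tR=R/\varphi$, these two relations read
\begin{gather*}
\sigma_iF=-P_i\tR_{i,i+1}(z_i-z_{i+1})F,\qquad \omega F=(-1)^{n-1}P_1\cdots P_{n-1}H_nF .
\end{gather*}
Let $z'$ be the list $z$ with $z_i$ omitted. Move $z_i$ to the last place, apply $\omega$, and then
move $z_i-\kappa$ from the first place to the $i$th:
\begin{align*}
F(z',z_i)&=(-1)^{n-i}P_{n-1}\cdots P_i\,\tR_{i,n}(z_i-z_n)\cdots\tR_{i,i+1}(z_i-z_{i+1})F(z),\\
F(z_i-\kappa,z')&=(-1)^{n-1}P_1\cdots P_{n-1}H_nF(z',z_i),\\
F(\dots,z_i-\kappa,\dots)&=(-1)^{i-1}\tR_{i,i-1}(z_i-z_{i-1}-\kappa)\cdots\tR_{i,1}(z_i-z_1-\kappa)\\
&\qquad\times P_{i-1}\cdots P_1F(z_i-\kappa,z').
\end{align*}
On composing these, the signs cancel and the flips turn $H_n$ into $H_i$. So $F$ satisfies
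\eqref{eq:qKZ} with $\tR$ in place of $R$, and $K$ supplies the missing factors $\varphi$.
\end{proof}

\section{Special solutions to the rational qKZ equation}\label{sec:special}

\subsection{Shifted singular polynomials}

For $\kappa\in\C$, the spaces of \emph{singular} and \emph{shifted singular} polynomials are
\begin{gather*}
\mathcal S=\{f\in\C[x]:\D_if=0\text{ for all }i\},\qquad
\widetilde{\mathcal S}=\{g\in\C[z]:Y_ig=g\text{ for all }i\}.
\end{gather*}
The group $\Sn$ acts on the first by permuting variables, and on the second by the $T_w$.
We can now prove the main theorem of \cite[Section~4.1]{KNST}.

\begin{theorem}\label{thm:iso}
For every $\kappa\in\C$, the map $\Phi$ restricts to an isomorphism of $\Sn$-modules
$\mathcal S\to\widetilde{\mathcal S}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:conj} and \eqref{eq:Phi}, the bijection $\Phi$ is equivariant and
$Y_i\Phi(f)=\Phi((1+\D_i)^{-1}f)$. Hence $Y_i\Phi(f)=\Phi(f)$ if and only if $\D_if=0$.
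\end{proof}

Since $\Phi$ and $\Theta$ commute with specialization, Proposition~\ref{prop:inversion} gives the
following.

\begin{corollary}\label{cor:transfer}
Let $\kappa_0\in\C$ and $\lambda\in\Lambda$. Then $E_\lambda$ has no pole at $\kappa_0$ if and only
if $\xi_\lambda$ has none. In that case $E_\lambda$ is shifted singular at $\kappa_0$ if and only if
$\xi_\lambda$ is singular there.
\end{corollary}

In particular, any basis of $\mathcal S$ made of non-symmetric Jack polynomials is carried to a basis
of $\widetilde{\mathcal S}$ made of shifted ones.

\subsection{Construction of special solutions}\label{sec:construction}

Fix integers $k\ge1$ and $r\ge2$ with $\gcd(k+1,r-1)=1$, and suppose that
\begin{gather*}
n=(s+m)k+s+l,\qquad s\ge0,\quad m\ge1,\quad 0\le l<k.
\end{gather*}
Operators and the numbers $c_i(\mu)$ are now taken at
\begin{gather*}
\kappa=\kappa_0:=-\frac{k+1}{r-1}.
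\end{gather*}
Cut $\{1,\dots,n\}$ into consecutive \emph{blocks}: first $(k+1)s$ blocks of size $1$, then $k-l$ of
size $m$, then $l$ of size $m+1$. Let $W\subset\Sn$ be the subgroup preserving every block.
Put $\gamma_0=0$ and $\gamma_j=(r-1)(s+j)$ for $j\ge1$. Let $\lambda$ be the composition that reads
$(\gamma_{a-1},\dots,\gamma_1,\gamma_0)$ on each block of size $a$. This is the composition
$\lambda(k,s,m,l,r)$ of \cite[Section~4.2]{KNST}.

The value $\gamma_j$ occurs once in each of the last $\tau_j$ blocks, where
\begin{gather*}
\tau_0=(k+1)s+k,\qquad \tau_1=\dots=\tau_{m-1}=k,\qquad\tau_m=l,\qquad \tau_j=0\quad(j>m).
\end{gather*}
Put $n_j=\tau_0+\dots+\tau_{j-1}$. Then, with $I$ running over the blocks,
\begin{gather}\label{eq:nj}
n_j=\sum_I\min(|I|,j),\qquad\text{and}\qquad \kappa_0\gamma_j+n_j=-j\quad(0\le j\le m).
\end{gather}
Let $\beta_i$ be the number of blocks to the right of the block containing $i$.
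By \eqref{eq:c} and \eqref{eq:nj},
\begin{gather}\label{eq:content}
c_i(\mu)=\beta_i-j\qquad\text{if }\mu\in W\lambda\text{ and }\mu_i=\gamma_j.
\end{gather}

We need two lemmas. The first is the counting argument.

\begin{lemma}\label{lem:count}
Let $\mu\in\Lambda$ be such that $c(\mu)$ is a rearrangement of $c(\lambda)$. Suppose that, after
one position is deleted, no value of $\mu$ is repeated within a block. Then $\mu^+=\lambda^+$.
\end{lemma}

\begin{proof}
Let $\nu_0\le\dots\le\nu_{n-1}$ be the entries of $\mu$, and put $h_i=\kappa_0\nu_i+i$.
By \eqref{eq:c}, the $h_i$ are the entries of $c(\mu)$ in some order. By \eqref{eq:content} they
therefore form the multiset union of the integer intervals $J_j=[-j,\tau_j-1-j]$, $j\ge0$.
As the $h_i$ are integers and $\gcd(k+1,r-1)=1$, each $\nu_i$ is divisible by $r-1$. Thus
\begin{gather*}
h_i\equiv i\pmod{k+1},\qquad h_{i+1}=h_i+1\ \text{ if }\nu_{i+1}=\nu_i,\qquad
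h_{i+1}\le h_i-k\ \text{ otherwise}.
\end{gather*}
Cut the sequence $(h_i)$ into \emph{runs}, on each of which $\nu_i$ takes one of its values.
Each run is an interval. By the hypothesis and \eqref{eq:nj}, any $j$ runs have total length at most
$n_j+1$. We show that the runs are $J_0,J_1,\dots$ in this order. This is the sequence given by
$\lambda$, and $(h_i)$ determines $(\nu_i)$, so the lemma will follow.

Assume that the first $j\ge0$ runs are $J_0,\dots,J_{j-1}$ and that $n_j<n$. The remaining terms
form the union of $J_j,J_{j+1},\dots$, whose maximum is $M=\tau_j-1-j$.
Let $[b,M]$ be a remaining run containing $M$. Together with the first $j$ runs it has length at
most $n_{j+1}+1$. So its own length is at most $\tau_j+1$, that is,
\begin{gather*}
b\ge-j-1.
\end{gather*}
Suppose that it is not the first remaining run, and let $h$ be the term just before it.
Then $b+k\le h\le M$, so $h$ occurs twice among the remaining terms. Hence $h\in J_{j'}$ for some
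$j'>j$, which gives $h\le k-2-j$ and $b\le-j-2$, a contradiction.

Therefore $b=h_{n_j}\equiv n_j\equiv-j\pmod{k+1}$. Also $b\le k-1-j$: for $j=0$ because
$h_0\le0$, and for $j>0$ because $b\le M$. The only such integer $b\ge -j-1$ is $b=-j$. So the next
run is $J_j$.
\end{proof}

The second lemma concerns the Specht polynomial
\begin{gather*}
A=\sum_{w\in W}\sgn(w)\,x^{w\lambda}=\sum_\mu A_\mu x^\mu ,
\end{gather*}
which is antisymmetric under $W$ and has leading term $x^\lambda$.

\begin{lemma}\label{lem:Specht}
For every $i$ we have $\sum_{j>i}\sigma_{ij}A=c_i(\lambda)A$ and $x_i\D_iA\in L_\lambda$.
\end{lemma}

\begin{proof}
Let $\lambda_i=\gamma_a$. There are $a$ indices $j>i$ in the block of $i$, and each contributes $-A$.
Let $I$ be one of the $\beta_i$ blocks further right. Then $(1-\sum_{j\in I}\sigma_{ij})A$ is
proportional to the antisymmetrization of $A$ over $I\cup\{i\}$. This is zero, because these
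$|I|+1$ variables carry only the $|I|$ exponents $\gamma_0,\dots,\gamma_{|I|-1}$. So $I$ contributes
$A$, and the first claim follows from \eqref{eq:content}.

For the second, let $\mu$ be any rearrangement of $\lambda$, with $\mu_i=\gamma_a$.
By \eqref{eq:top} and \eqref{eq:nj}, the coefficient of $x^\mu$ in $x_i\D_iA$ is
\begin{gather*}
-aA_\mu-\sum_{j:\,\mu_j<\gamma_a}A_{\sigma_{ij}\mu}
=-\sum_{b<a}\ \sum_{j\in X_b}A_{\sigma_{ij}\mu},\qquad X_b=\{i\}\cup\{j:\mu_j=\gamma_b\},
\end{gather*}
where $\sigma_{ii}=1$. On $X_b$, the composition $\sigma_{ij}\mu$ has $\gamma_a$ at $j$ and
$\gamma_b$ elsewhere. Suppose that $A_{\sigma_{ij}\mu}\ne0$ for some $j\in X_b$. Since $b<a$, the
block of $j$ contains the value $\gamma_b$, at some position $j'\in X_b$. Then the terms for $j$ and
$j'$ cancel. All other terms vanish, since they have $\gamma_b$ at both $j$ and $j'$.
So every inner sum is zero.
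\end{proof}

We now prove the theorem of Dunkl \cite{D1} on which the special solutions depend.

\begin{theorem}\label{thm:Dunkl}
The polynomial $\xi_\lambda$ has no pole at $\kappa_0$. Its value there is singular, and is
antisymmetric under $W$.
\end{theorem}

\begin{proof}
We work with homogeneous polynomials of degree $|\lambda|$. The Sekiguchi operator
$S=\prod_i(\theta+u_i)$ is triangular, with diagonal entries $\chi(\mu)=\prod_i(\theta+c_i(\mu))$.
Choose $\theta\in\C$ so that $\chi(\mu)=\chi(\lambda)$ only when $c(\mu)$ is a rearrangement of
$c(\lambda)$. By \eqref{eq:relations} with $t=0$, the operator $S$ commutes with $\Sn$, and hence with
$x_i\D_i=u_i-\sum_{j>i}\sigma_{ij}$.

Let $Q$ be the spectral projection onto the generalized eigenspace of $S$ for $\chi(\lambda)$.
It is a polynomial in $S$. So it commutes with $\Sn$ and with $x_i\D_i$, it preserves $L_\lambda$, and
it is triangular, with diagonal entry $1$ where $\chi(\mu)=\chi(\lambda)$ and $0$ elsewhere. Put
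\begin{gather*}
f=QA .
\end{gather*}
Then $f$ is antisymmetric under $W$ and has leading term $x^\lambda$.

Suppose that $g=x_i\D_if$ is nonzero, with leading monomial $x^\mu$. From $Qg=g$ we get
$\chi(\mu)=\chi(\lambda)$. Also $g$ is antisymmetric under the stabilizer of $i$ in $W$, so apart
from position $i$ no value of $\mu$ is repeated within a block.
Lemma~\ref{lem:count} gives $\mu^+=\lambda^+$. But $g=Q(x_i\D_iA)\in L_\lambda$ by
Lemma~\ref{lem:Specht}, a contradiction. Hence $f$ is singular, and by Lemma~\ref{lem:Specht} again,
\begin{gather*}
u_if=\sum_{j>i}\sigma_{ij}f=c_i(\lambda)f .
\end{gather*}

It remains to identify $f$. Let $g\ne0$ be any polynomial with $u_ig=c_i(\lambda)g$ for all $i$, and
let $x^\mu$ be its leading monomial, so that $c(\mu)=c(\lambda)$. If $i<j$ and $\mu_i=\mu_j$, then
$c_i(\mu)>c_j(\mu)$, whereas $c(\lambda)$ increases along each block. So no value of $\mu$ is
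repeated within a block, and $\mu^+=\lambda^+$ by Lemma~\ref{lem:count}.
Now $\gamma_0$ must occur in each of the $\tau_0$ blocks, then $\gamma_1$ in each of the $\tau_1$
blocks of size at least $2$, and so on. Thus $\mu\in W\lambda$, and \eqref{eq:content} gives
$\mu=\lambda$. Since every such $g$ has leading monomial $x^\lambda$, every such $g$ is a multiple
of~$f$.

Finally, take the least $d\ge0$ for which $(\kappa-\kappa_0)^d\xi_\lambda$ has no pole at $\kappa_0$.
Its value at $\kappa_0$ is a nonzero joint eigenfunction as above, so it contains $x^\lambda$.
This forces $d=0$, and the value is $f$.
\end{proof}

The special solutions of \cite[Section~4.2]{KNST} follow at once.

\begin{proposition}\label{prop:solution}
Let $\delta=(1^{d_1},\dots,N^{d_N})$ be such that $\delta_i=\delta_{i+1}$ only if $i$ and $i+1$ lie in
the same block. Then $E_\lambda$ has no pole at $\kappa_0$, and $F_\delta=E_\lambda|_{\kappa=\kappa_0}$
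satisfies \eqref{eq:eigen} with $p_1=\dots=p_N=1$. Consequently $G=KF$ solves the rational qKZ
equation of level $\frac{k+1}{r-1}-N$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:Dunkl} and Corollary~\ref{cor:transfer} give regularity and $Y_iF_\delta=F_\delta$.
If $\delta_i=\delta_{i+1}$, then $\sigma_i\in W$, so at $\kappa_0$ we have
$T_iE_\lambda=\Phi(\sigma_i\xi_\lambda)=-E_\lambda$. Now apply Theorem~\ref{thm:qKZ}.
\end{proof}

\subsection{Factorized formula at level one}

Take $(k,r,s)=(N,2,0)$, so that $n=Nm+l$ and $\kappa_0=-(N+1)$. There are $N$ blocks, and we let
$\delta_i$ be the index of the block containing $i$. For $l=0$, the second product below is the
component $F_\delta$ of the level one solution obtained from vertex operators; see \cite{T,DZ} and
\cite[Section~4.3]{KNST}.

\begin{proposition}
At $\kappa=-(N+1)$ we have
\begin{gather*}
\xi_\lambda=\prod_{\substack{i<j\\ \delta_i=\delta_j}}(x_i-x_j),\qquad
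E_\lambda=\prod_{\substack{i<j\\ \delta_i=\delta_j}}(z_i-z_j-1).
\end{gather*}
\end{proposition}

\begin{proof}
Here $\gamma_j=j$, so the first product is $A$. Call the second one $\Delta$.
If $\delta_i=\delta_{i+1}$, then $\Delta$ is $z_i-z_{i+1}-1$ times a $\sigma_i$-invariant polynomial,
whence $T_i\Delta=-\Delta$. Thus $\Theta(\Delta)$ is antisymmetric under $W$, and so is
$\xi_\lambda$ by Theorem~\ref{thm:Dunkl}. Both are therefore divisible by $A$. Both have degree
$|\lambda|=\deg A$ and contain $x^\lambda$ with coefficient $1$. Hence
$\xi_\lambda=A=\Theta(\Delta)$, and $E_\lambda=\Phi(\xi_\lambda)=\Delta$.
\end{proof}

\end{document}
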